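\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{main}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fin}{Fin}

\title[A short proof of the Farah--Katsura theorem]{A short proof of the Farah--Katsura theorem on nonseparable UHF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah and Katsura determined in which densities Dixmier's three definitions of a UHF algebra agree. We give a short, self-contained proof of their full theorem. Both counterexamples come from one Jordan--Wigner formula. With phase $-1$ it gives an approximately matricial algebra that is not UHF. With operator-valued phases it gives a locally matricial algebra that is not approximately matricial, because the circle is connected.
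\end{abstract}

\maketitle

\section{Introduction}

A \emph{matrix algebra} is a C*-algebra isomorphic to some $M_n(\C)$. Subalgebras are C*-subalgebras and need not be unital. The \emph{density} of a C*-algebra is the least cardinality of a dense subset. A C*-algebra $A$ is
\begin{itemize}
\item \emph{UHF} if it is a tensor product of a family of matrix algebras;
\item \emph{approximately matricial} (AM) if it has a directed family of matrix subalgebras with dense union;
\item \emph{locally matricial} (LM) if for every finite $G\subseteq A$ and $\e>0$ there is a matrix subalgebra $M$ with $\dist(x,M)<\e$ for all $x\in G$.
\end{itemize}
Replacing ``matrix'' by ``finite-dimensional'' in the last two definitions gives the classes AF and LF.

Clearly UHF implies AM, and AM implies LM. Glimm \cite{Gl} proved that the three notions agree for separable unital algebras. Dixmier \cite[Problem~8.1]{Di} asked whether separability is needed. Farah and Katsura gave the complete answer, in ZFC.

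\begin{main}[{\cite[Theorem~1.3]{FK}}]
\leavevmode
\begin{enumerate}
\item A C*-algebra of density at most $\aleph_1$ is AM if and only if it is LM.
\item For every cardinal $\kappa>\aleph_1$ there is a unital LM algebra of density $\kappa$ that is not AM.
\item For every cardinal $\kappa\ge\aleph_1$ there is a unital AM algebra of density $\kappa$ that is not UHF.
\end{enumerate}
\end{main}

\subsection*{Previous proofs}
The hardest part is (2). The example in \cite[\S6]{FK} is a cocycle crossed product of a UHF algebra by $\bigoplus_\kappa\mathbb Z/2$. Its relations are verified by computing with $4\times4$ operator matrices, and auxiliary unitaries are needed to show that it is LM. It is shown not to be AF by putting elements in a normal form, proving that certain coefficients are invertible, and comparing leading terms in the group algebra of the infinite dihedral group. Part (3) is proved in \cite[\S4]{FK} with a different algebra, using computations of relative commutants and clubs of separable subalgebras. Part (1) is proved in \cite[\S5]{FK} by reduction to the AF case, which uses clubs and Bratteli's theorem \cite{Br} that separable LF algebras are AF.

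Many more AM algebras that are not UHF have since been built from crossed products and from scalar commutation relations \cite{Fa1,FK2,Fa2,FM}. For the purely algebraic analogue, see \cite{BO}. Bice and Koszmider \cite{BK} found other LF algebras that are not AF, but these are scattered and so do not give (2). I know of no earlier proof of (2) other than the original one.

\subsection*{What is new}
This paper contributes a simpler proof of the whole theorem.
\begin{itemize}
\item A single construction gives both counterexamples, and one short lemma shows that they are LM and AM respectively. There are no crossed products or cocycles.
\item For (2), the example and the obstruction are new. The generators satisfy $a_ja_i=z_{ij}a_ia_j$, where $z_{ij}$ is a unitary with spectrum $\T$. As a function on $\T$, the commutator $[a_j,a_i]$ has norm ranging from $0$ to $2$. In a finite-dimensional algebra of continuous functions on $\T$, every element has constant norm. This observation replaces the normal forms and the analysis of dihedral words.
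\item For (3), the example is the classical fermion algebra over $\ell^2(\kappa)$. One explicit sequence of unitaries shows that it is not UHF, and no commutant is computed.
\item For (1), we work directly in the given algebra. We need no clubs, no separable theory and no passage through AF algebras.
\end{itemize}

Several ideas are borrowed. From \cite{FK} we keep the use of one copy of $M_{2^\infty}$ for each pair of indices and the choice of a free pair in (2), the closing-off argument in (3), and the infinite product of unitaries followed by a recursion of length $\omega_1$ in (1). With phase $-1$, formula \eqref{eq:def} is due to Jordan and Wigner \cite{JW}. Versions with other scalar phases are familiar in the theory of anyons; see for example \cite{T}. Lemma~\ref{lem:glimm} is standard and goes back to Glimm \cite{Gl}; see also \cite[\S III.3]{Da}.

No result of these papers is assumed. We use only basic C*-algebra theory.

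\section{The construction}

Fix an infinite cardinal $\kappa$. Let $D\subseteq\cB(\ell^2(\N))$ be a unital subalgebra and $z\in D$ a unitary, chosen in one of two ways.
\begin{itemize}
\item \emph{Scalar case:} $D=\C1$ and $z=-1$.
\item \emph{Circle case:} $D\cong M_{2^\infty}=\bigotimes_{k\ge1}M_2(\C)$ and $z$ has spectrum $\T$.
\end{itemize}
In the circle case one can take $z=\exp(2\pi\sqrt{-1}\sum_k2^{-k}q_k)$, where $q_k$ is a rank-one projection in the $k$th factor.

Let $\Fin(\kappa)$ be the set of finite subsets of $\kappa$, let $P=\{(i,j):i<j<\kappa\}$, and put
\[
H=\ell^2(\Fin(\kappa))\otimes\ell^2(\N^P).
\]
Each coordinate $(i,j)\in P$ gives a factorization $\ell^2(\N^P)=\ell^2(\N)\otimes\ell^2(\N^{P\setminus\{(i,j)\}})$. Let $D_{ij}$ and $z_{ij}$ be the copies of $D$ and $z$ acting on this factor $\ell^2(\N)$. The algebras $D_{ij}$ commute with one another.

On $\ell^2(\Fin(\kappa))$ define $e_j\delta_S=\delta_{S\cup\{j\}}$ if $j\notin S$, and $e_j\delta_S=0$ otherwise. Then $e_j^2=0$ and $e_je_j^*+e_j^*e_j=1$, and the $e_j$ generate mutually commuting unital copies of $M_2(\C)$. Put $p_j=e_je_j^*$, the projection onto the closed span of the $\delta_S$ with $j\in S$. We regard all these operators as acting on $H$.

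For $j<\kappa$ and $T\subseteq\kappa$, define a unitary $u_{j,T}$ and a contraction $a_j$ on $H$ by
\begin{equation}\label{eq:def}
u_{j,T}(\delta_S\otimes\xi)=\delta_S\otimes\Big(\prod_{i\in S\cap T,\ i<j}z_{ij}\Big)\xi,
\qquad a_j=e_ju_{j,\kappa}.
\end{equation}
The product is finite because $S$ is finite. The unitaries $u_{j,T}$ commute with one another and with all $z_{kl}$. If $i\in T$ and $i<j$, then $u_{j,T}\,e_i\,u_{j,T}^*=z_{ij}e_i$. Otherwise $u_{j,T}$ commutes with $e_i$. Hence $a_j^2=0$, $a_ja_j^*=p_j$, $a_j^*a_j=1-p_j$, and
\begin{equation}\label{eq:rel}
a_ja_i=z_{ij}\,a_ia_j,\qquad a_ja_i^*=z_{ij}^*\,a_i^*a_j\qquad(i<j).
\end{equation}
For finite $F\subseteq\kappa$, separating the factors with $i\in F$ in \eqref{eq:def} gives
\begin{equation}\label{eq:split}
a_j=e_j\,u_{j,\kappa\setminus F}\prod_{i\in F,\ i<j}(1-p_i+p_iz_{ij}).
\end{equation}

For $Y\subseteq\kappa$, let $B_Y$ be the unital C*-algebra generated by the $a_j$ with $j\in Y$ and the $D_{ij}$ with $i,j\in Y$. Our algebra is $B=B_\kappa$. The algebras $B_F$ with $F$ finite form a directed family with dense union. Consequently every separable subalgebra of $B$ lies in $B_Y$ for some countable $Y$.

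\begin{lemma}\label{lem:LM}
The unital algebra $B$ has density $\kappa$. It is AM in the scalar case and LM in the circle case.
\end{lemma}

\begin{proof}
The algebra $B$ is generated by $\kappa$ elements. It contains the $\kappa$ projections $p_j$, which are at mutual distance $1$. So its density is $\kappa$.

Let $F\subseteq\kappa$ be finite, and put $c_j=e_ju_{j,\kappa\setminus F}$ for $j\in F$. Since $c_jc_j^*=p_j=a_ja_j^*$, equation \eqref{eq:split} shows that we may replace the generators $a_j$ of $B_F$ by the $c_j$. The unitaries $u_{j,\kappa\setminus F}$ commute with one another, and with $e_k$ and $D_{kl}$ for all $k,l\in F$. So the $c_j$, like the $e_j$, generate unital copies of $M_2(\C)$ that commute with one another and with these $D_{kl}$.

Thus $B_F$ is generated by finitely many mutually commuting unital copies of $M_2(\C)$ and $D$. Finitely many commuting unital matrix subalgebras generate a matrix algebra. Hence $B_F$ is a matrix algebra in the scalar case, and the closure of an increasing union of matrix algebras in the circle case.
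\end{proof}

\section{LM but not AM}

\begin{proof}[Proof of (2)]
Take the circle case with $\kappa>\aleph_1$. By Lemma~\ref{lem:LM} it suffices to show that $B$ is not AF.

Suppose that $B$ has a directed family of finite-dimensional subalgebras with dense union. For each $k<\kappa$, choose $b_k$ in this union with $\|b_k-a_k\|<1/5$, and a countable $Y_k\subseteq\kappa$ with $b_k\in B_{Y_k}$. Since $\kappa>\aleph_1$, we can pick
\[
j\in\kappa\setminus\Big(\omega_1\cup\bigcup_{k<\omega_1}Y_k\Big),
\qquad\text{and then}\qquad i\in\omega_1\setminus Y_j.
\]
Then $i<j$, $j\notin Y_i$ and $i\notin Y_j$. So $D_{ij}$ is not among the generators of $B_{Y_i}$ or of $B_{Y_j}$.

Write $H=\ell^2(\N)\otimes H'$, where the first factor belongs to the coordinate $(i,j)$, and put
\[
E=C^*(z)\otimes\cB(H')=C(\T,\cB(H')).
\]
In $E$, the unitary $z_{ij}$ is the function $\lambda\mapsto\lambda1$. The operators $e_k$, the unitaries $u_{k,\kappa\setminus\{i\}}$, and the algebras $D_{kl}$ with $(k,l)\ne(i,j)$ act only on $H'$, so they lie in $E$ as constant functions. By \eqref{eq:split} with $F=\{i\}$, every $a_k$ lies in $E$. Hence $b_i,b_j\in E$.

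Evaluation at $1\in\T$ is injective on the finite-dimensional algebra $C^*(b_i,b_j)$. Otherwise its kernel would contain a nonzero projection $q$, and $\lambda\mapsto\|q(\lambda)\|$ would map the connected space $\T$ continuously onto $\{0,1\}$. Injective $*$-homomorphisms are isometric, so the commutator $y=[b_j,b_i]$ satisfies
\[
\|y(1)\|=\|y\|.
\]

On the other hand, \eqref{eq:rel} gives $x:=[a_j,a_i]=(z_{ij}-1)a_ia_j$. Thus $x(1)=0$. Also $\|x\|=\|z-1\|=2$, because $a_ia_j(\delta_\emptyset\otimes\xi)=\delta_{\{i,j\}}\otimes\xi$ for all $\xi$. Finally,
\[
\|x-y\|\le 2\big(\tfrac15\cdot\tfrac65+\tfrac15\big)<1.
\]
Therefore $\|y(1)\|<1<\|y\|$, a contradiction.
\end{proof}

\section{AM but not UHF}

\begin{proof}[Proof of (3)]
Take the scalar case with $\kappa\ge\aleph_1$. By Lemma~\ref{lem:LM} it suffices to show that $B$ is not UHF. By \eqref{eq:rel} and the identities preceding it, the elements
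\[
a_j+a_j^*,\qquad \sqrt{-1}\,(a_j-a_j^*)\qquad(j<\kappa)
\]
are pairwise anticommuting self-adjoint unitaries. Those with $j\in Y$ generate $B_Y$.

Suppose that $B=\bigotimes_{t\in X}M_t$ with each $M_t$ a matrix algebra. For $Z\subseteq X$ write $M_Z=\bigotimes_{t\in Z}M_t$. Every separable subalgebra of $B$ lies in some $B_Y$ and in some $M_Z$ with $Y$ and $Z$ countable. So there are increasing sequences of countable sets $Y_n\subseteq\kappa$ and $Z_n\subseteq X$, with $Y_1$ infinite, such that
\[
B_{Y_1}\subseteq M_{Z_1}\subseteq B_{Y_2}\subseteq M_{Z_2}\subseteq\cdots.
\]
Their unions $Y$ and $Z$ satisfy $B_Y=M_Z$.

List the anticommuting generators of $B_Y$ as $s_1,s_2,\dots$, and put
\[
w_n=s_1s_2\cdots s_{2n+1}.
\]
The unitary $w_n$ commutes with $s_1,\dots,s_{2n+1}$. It lies in $M_Z$, so it also commutes with every $M_t$ with $t\notin Z$. The $s_k$ and these $M_t$ together generate $B$. Hence $\|[w_n,b]\|\to0$ for every $b\in B$.

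But $Y$ is countable, so there is $j\in\kappa\setminus Y$. The unitary $b=a_j+a_j^*$ anticommutes with every $w_n$. So $\|[w_n,b]\|=2$ for all $n$, a contradiction.
\end{proof}

\section{LM implies AM in density at most $\aleph_1$}

Let $A$ be a nonzero LM algebra, not necessarily unital. Unitaries are taken in its unitization, and $\Ad u(x)=uxu^*$. In this section we count $\{0\}$ as a matrix subalgebra. This does not affect whether $A$ is LM or AM.

We begin with the standard perturbation facts for matrix units.

\begin{lemma}\label{lem:glimm}
Let $M\subseteq A$ be a matrix subalgebra with matrix units $(m_{kl})_{k,l=1}^n$, and let $\e>0$. There is $\delta>0$ such that the following hold for every subalgebra $N\subseteq A$.
\begin{enumerate}
\item[(a)] If $\dist(m_{kl},N)<\delta$ for all $k,l$, then some $*$-homomorphism $\varphi\colon M\to N$ is within $\e$ of the inclusion $M\to A$.
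\item[(b)] If $\varphi,\psi\colon M\to N$ are $*$-homomorphisms with $\|\varphi-\psi\|<\delta$, then $\varphi=\Ad u\circ\psi$ for a unitary $u\in N+\C1$ with $\|u-1\|<\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $M\neq\{0\}$. Write $x\approx y$ if $\|x-y\|$ has a bound that depends only on $n$ and $\delta$ and tends to $0$ with $\delta$. Take $\delta$ small.

(a) Choose a self-adjoint $h\in N$ with $h\approx\sum_kk\,m_{kk}$. Its spectrum lies within $1/3$ of $\{0,1,\dots,n\}$. For $1\le k\le n$, let $f_k\in N$ be its spectral projection for $[k-\frac13,k+\frac13]$. The $f_k$ are orthogonal, and $f_k\approx m_{kk}$ by continuity of the functional calculus. So we can choose $x_k\in f_kNf_1$ with $x_k\approx m_{k1}$. Then $x_k^*x_k\approx f_1$, so $x_k^*x_k$ is invertible in $f_1Nf_1$. The elements $v_k=x_k(x_k^*x_k)^{-1/2}$ satisfy $v_k\approx m_{k1}$, $v_k^*v_k=f_1$, and $v_k^*v_l=0$ for $k\ne l$. Put $\varphi(m_{kl})=v_kv_l^*$.

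(b) The element
\[
x=\sum_k\varphi(m_{k1})\psi(m_{1k})+(1-\varphi(1_M))(1-\psi(1_M))
\]
satisfies $x\approx1$ and $x\psi(m)=\varphi(m)x$ for all $m\in M$. Hence $x^*x$ commutes with $\psi(M)$, and $u=x(x^*x)^{-1/2}$ works.
\end{proof}

\begin{lemma}\label{lem:amalg}
Let $M$, $Q$ and $R\subseteq M\cap Q$ be matrix subalgebras of $A$, and let $\e>0$. There is a unitary $u$ commuting with $R$, with $\|u-1\|<\e$, such that $M\cup uQu^*$ lies in a matrix subalgebra of $A$.
\end{lemma}

\begin{proof}
Since $A$ is LM, Lemma~\ref{lem:glimm}(a) gives a matrix subalgebra $N$ and $*$-homomorphisms $\varphi\colon M\to N$ and $\psi\colon Q\to N$ as close to the inclusions as we wish. If they are close enough, Lemma~\ref{lem:glimm}(b) gives unitaries $s,t\in A+\C1$ and $v\in N+\C1$, each at distance less than $\e/3$ from $1$, such that
\[
\varphi=\Ad s\ \text{ on }M,\qquad
\psi=\Ad t\ \text{ on }Q,\qquad
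\varphi=\Ad v\circ\psi\ \text{ on }R.
\]
Then $u=s^*vt$ commutes with $R$, and $s^*Ns$ contains both $M$ and $uQu^*$.
\end{proof}

Call a subset of $A$ a \emph{tower} if it is the union of an increasing sequence of matrix subalgebras.

\begin{lemma}\label{lem:tower}
For every tower $L$, every $x\in A$ and every $\e>0$, there is a tower $L'\supseteq L$ with $\dist(x,L')<\e$.
\end{lemma}

\begin{proof}
Write $L=\bigcup_nM_n$ with matrix subalgebras $\{0\}=M_0\subseteq M_1\subseteq\cdots$. Choose a matrix subalgebra $Q_0$ with $\dist(x,Q_0)<\e$. Choose $\eta>0$ such that $\dist(x,wQ_0w^*)<\e$ for all unitaries $w$ with $\|w-1\|\le\eta$.

Given a matrix subalgebra $Q_n\supseteq M_n$, Lemma~\ref{lem:amalg} provides a unitary $u_n$ commuting with $M_n$ and a matrix subalgebra $Q_{n+1}$ such that
\[
\|u_n-1\|<2^{-n-1}\eta,\qquad Q_{n+1}\supseteq M_{n+1}\cup u_nQ_nu_n^*.
\]
The norm limit $w_n=\lim_{m\to\infty}u_m\cdots u_{n+1}u_n$ is a unitary commuting with $M_n$. Moreover $w_n=w_{n+1}u_n$ and $\|w_0-1\|\le\eta$. Hence
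\[
M_n\subseteq w_nQ_nw_n^*\subseteq w_{n+1}Q_{n+1}w_{n+1}^*,
\]
and $L'=\bigcup_nw_nQ_nw_n^*$ works.
\end{proof}

\begin{proof}[Proof of (1)]
Only the implication from LM to AM needs proof. A finite-dimensional subalgebra contained in a tower lies in one of the terms of that tower. So, for any family of towers linearly ordered by inclusion, their terms together form a directed family. If the family of towers is countable and nonempty, this directed family has a cofinal increasing sequence, and the union is again a tower.

Suppose that $A$ has a dense subset of size at most $\aleph_1$. Let $(x_\alpha,\e_\alpha)_{\alpha<\omega_1}$ list all pairs consisting of a point of this subset and a positive rational. By the previous paragraph and Lemma~\ref{lem:tower}, we can recursively choose towers
\[
L_\alpha\supseteq\{0\}\cup\bigcup_{\beta<\alpha}L_\beta
\quad\text{with}\quad\dist(x_\alpha,L_\alpha)<\e_\alpha\qquad(\alpha<\omega_1).
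\]
The terms of all the $L_\alpha$ form a directed family of matrix subalgebras with dense union. So $A$ is AM.
\end{proof}

\begin{remark}
The same proof gives the companion result \cite[Theorem~1.5]{FK} on AF and LF algebras. The example for (2) is LF, and we showed that it is not AF. Lemma~\ref{lem:glimm} holds for every finite-dimensional $M$. In (a), give all the diagonal matrix units distinct positive integer weights and construct the $v_k$ in each summand. In (b), extend the sum over all summands. The rest of this section then shows, word for word, that LF implies AF in density at most $\aleph_1$.
\end{remark}

\end{document}
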